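\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem*{theo*}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\chain}[1]{\mathscr{#1}}
\newcommand{\qcode}[1]{\mathcal{#1}}
\newcommand{\code}[1]{\mathsf{#1}}
\newcommand{\HX}{\mathbf{H}_X}
\newcommand{\HZ}{\mathbf{H}_Z}
\newcommand{\p}{\partial}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\overlap}{overlap}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

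\begin{document}

\title{On the overlap bound for products of CSS codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Audoux and Couvreur bounded from below the minimum distance of the tensor
product and of the homological product of two CSS codes, assuming that the
logical operators of one factor have many representatives with small overlap.
We give a short proof of their theorem which treats both products at once and
uses neither the K\"unneth formula nor dual bases. A cycle of the product is a
matrix $X$ with $AX=XB$. When its weight is small, we write down a solution $Z$
of $X=AZ+ZB$ on a basis chosen according to $X$. The same argument recovers the
bounds of Tillich--Z\'emor and Zeng--Pryadko.
\end{abstract}

\maketitle

\section*{Introduction}

In the nineties, A.~R.~Calderbank, P.~Shor and A.~Steane \cite{CS,St} showed
how to protect quantum information with two mutually orthogonal classical
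codes. After the work of A.~Kitaev \cite{Ki} and of M.~Freedman and D.~Meyer
\cite{FM}, it became customary to regard such a CSS code as a chain complex.
Since complexes can be multiplied, so can codes. This is the source of the
hypergraph product of J.-P.~Tillich and G.~Z\'emor \cite{TZ}, of the homological
product $\boxtimes$ of S.~Bravyi and M.~Hastings \cite{BH}, and of the tensor
product $\otimes$ studied by B.~Audoux and A.~Couvreur \cite{AC}.

The delicate parameter of a product is its minimum distance. Bravyi and Hastings
proved that a homological product does at least as well as each of its factors
\cite[Lemma~2]{BH}. The main theorem of \cite{AC} improves on this by a factor
which measures how evenly logical operators can be spread over the qubits. In
its statement, $\overlap(\Omega)$ is the largest number of vectors of $\Omega$
which are non zero at a common coordinate.

\begin{theo*}[{\cite[Theorems 2.8 and 3.10]{AC}; Theorem~\ref{thm:main} below}]
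Let $\qcode C$ be the CSS code of a pair $\code C_2\subseteq\code C_1^\perp$.
Assume that each of $\code C_1^\perp/\code C_2$ and $\code C_2^\perp/\code C_1$
has a basis in which every class contains a set of at least $N$ vectors with
overlap at most $K$. Then, for every CSS code $\qcode D$,
\[
d_{\qcode C\otimes\qcode D},\ d_{\qcode C\boxtimes\qcode D}\ \geq\
\left\lceil\frac NK\,d_{\qcode D}\right\rceil .
\]
For $\otimes$, the code $\qcode C$ is given by full rank matrices and $\qcode D$
by arbitrary ones. For $\boxtimes$, both are given by $2$--nilpotent maps.
\end{theo*}

Later, N.~Delfosse and M.~Hastings used disjoint representatives to find the
distance of certain products with topological codes \cite[Section~4]{DH}.
W.~Zeng and L.~Pryadko determined the distance when one factor has only two
terms \cite{ZP19}, and obtained general bounds through subsystem codes
\cite{ZP20}. Ratios such as $N/K$ also appear in the study of transversal gates,
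under the name of disjointness \cite{JKY}.

The proof in \cite{AC}, like that of \cite[Lemma~2]{BH}, starts by describing
the homology of the product. A non trivial cycle is expanded by the K\"unneth
formula, and one of its coefficients is then detected by every representative of
a dual class. The case of $\boxtimes$ is deduced afterwards, by splitting a
reduced tensor product into three subcomplexes.

The purpose of this note is to show that these steps can be avoided if the basis
is chosen \emph{after} the cycle. Take a cycle $X$ of small weight, seen as a
matrix. In each basis class, averaging provides one representative $p$ such that
$pX$ is too light to be anything but a boundary. We complete these
representatives to a basis of row vectors, and define a preimage of $X$ on this
basis. Three lines check that it works. No grading is involved in that check, so
the two products are handled together.

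\begin{remark*}
The theorem is due to Audoux and Couvreur, and so is the double count
\eqref{eq:count}. Viewing a cycle as a matrix and multiplying it by a cocycle is
already done in \cite{BH}. Lemma~\ref{lem:fill}, which we prove in full, is a
matrix form of a classical fact: over a field, a chain map which vanishes on
homology is null-homotopic. Our contribution is the way these ingredients are
put together. Section~\ref{sec:compare} details what is saved.
\end{remark*}

\subsection*{Organization}
Section~\ref{sec:background} fixes the vocabulary of complexes and CSS codes.
Section~\ref{sec:products} writes the two products in matrix form
(Section~\ref{sec:def}), proves the theorem (Section~\ref{sec:proof}) and
extends it to all degrees of arbitrary graded complexes
(Section~\ref{sec:cons}). Section~\ref{sec:known} returns to earlier results.
Nothing after Section~\ref{sec:proof} is needed for the theorem.

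\subsection*{Notation}
All spaces are finite-dimensional over $\F$ and come with a basis. The weight
$|x|$ of a vector or a matrix is its number of non zero entries. We write
$a\in p$ when the vector $p$ is non zero at the coordinate $a$. The row of index
$a$ of a matrix $X$ is $X_a$, and the transpose of $X$ is ${}^tX$. The minimum
of the empty set is $\infty$. Statements of \cite{AC} and \cite{BH} are numbered
as in their arXiv versions.

\section{Some background}\label{sec:background}

\subsection{Chain complexes}

A \emph{complex} $\chain C$ is a space $C$ with a \emph{$2$--nilpotent} map,
that is an endomorphism $\p$ such that $\p^2=0$. Its \emph{cycles} and
\emph{boundaries} are the elements of $\Ker\p$ and of $\Img\p$. It is
\emph{graded} if each basis vector carries an integer degree and
$\p(C_i)\subseteq C_{i+1}$, where $C_i$ is spanned by the basis vectors of
degree $i$. In that case, a boundary lying in $C_i$ belongs to $\p(C_{i-1})$, as
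one sees by keeping the degree $i-1$ part of a preimage. When no grading is
given, we set $C_0:=C$ and say that all vectors have degree zero.

\begin{defi}
We denote by $d_i(\chain C)$ the least weight of a cycle in $C_i$ which is not a
boundary.
\end{defi}

Let $A$ be the matrix of $\p$, acting on columns. The \emph{dual complex}
$\chain C^*$ is the space of row vectors with the map $p\mapsto pA$, and with
opposite degrees if $\chain C$ is graded. Its cycles and boundaries are the
\emph{cocycles} and \emph{coboundaries} of $\chain C$.

\begin{defi}
A \emph{cohomology basis} of $\chain C$ is a family of cocycles which induces a
basis of the quotient of $\{p\mid pA=0\}$ by the row space of $A$.
\end{defi}

\subsection{CSS codes}

A CSS code $\qcode C$ is a pair of subspaces
$\code C_1,\code C_2\subseteq\F^n$ with $\code C_2\subseteq\code C_1^\perp$. Its
minimum distance $d_{\qcode C}$ is the least weight found in
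$(\code C_1^\perp\setminus\code C_2)\cup(\code C_2^\perp\setminus\code C_1)$.

A complex $\chain C$ describes a CSS code: take for $\code C_1$ and $\code C_2$
the coboundaries and the boundaries of degree zero. Then $\code C_1^\perp$ and
$\code C_2^\perp$ are the cycles and the cocycles of degree zero, so that
\begin{equation}\label{eq:dist}
d_{\qcode C}=\min\big(d_0(\chain C),d_0(\chain C^*)\big).
\end{equation}
Passing to $\chain C^*$ exchanges $\code C_1$ and $\code C_2$. Two kinds of
description are used.
\begin{itemize}
\item A code is \emph{given by a $2$--nilpotent map} if $\chain C$ is ungraded.
\item It is \emph{given by matrices} $\HX,\HZ$, with row spaces
$\code C_1,\code C_2$, if $\chain C$ is the graded complex
\[
C_{-1}\xrightarrow{\ {}^t\HZ\ }C_0\xrightarrow{\ \HX\ }C_1 .
\]
The matrices have \emph{full rank} if each has independent rows. The dual
complex is the one given by $\HZ,\HX$.
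\end{itemize}

The full rank assumption serves only through the following observation.

\begin{prop}\label{prop:basis}
If $\qcode C$ is given by a $2$--nilpotent map or by full rank matrices, then
every basis of $\code C_2^\perp$ modulo $\code C_1$ is a cohomology basis of
$\chain C$.
\end{prop}

\begin{proof}
The first case is the definition. In the second, split row vectors along
$C_{-1}\oplus C_0\oplus C_1$, so that $(u,p,v)A=(p\,{}^t\HZ,\,v\HX,\,0)$. The
map $v\mapsto v\HX$ is injective and the map $p\mapsto p\,{}^t\HZ$ is onto.
Hence the cocycles are the $(u,p,0)$ with $p\in\code C_2^\perp$, and the
coboundaries are the $(u,p,0)$ with $p\in\code C_1$, where $u$ is arbitrary.
\end{proof}

\section{Products of CSS codes}\label{sec:products}

\subsection{Definitions}\label{sec:def}

The product $\chain C\otimes\chain D$ of two complexes is the space
$C\otimes D$, with the product basis and the map
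$\p_{\chain C}\otimes\Id+\Id\otimes\p_{\chain D}$. If both factors are graded,
it is graded by the sum of the degrees. Transposing this map shows that
$(\chain C\otimes\chain D)^*=\chain C^*\otimes\chain D^*$.

\begin{defi}[\cite{AC,BH}]
The code described by $\chain C\otimes\chain D$ is denoted by
$\qcode C\otimes\qcode D$ when $\qcode C$ and $\qcode D$ are given by matrices,
and by $\qcode C\boxtimes\qcode D$ when they are given by $2$--nilpotent maps.
\end{defi}

In \cite{AC} the graded product is first truncated to the degrees $-1,0,1$. This
has no effect on the (co)cycles and (co)boundaries of degree zero.

We write the elements of $C$ as columns and those of $D$ as rows, so that
$\p_{\chain C}(x)=Ax$ and $\p_{\chain D}(y)=yB$ for square matrices $A$ and $B$.
Identifying $x\otimes y$ with the matrix $xy$ turns $C\otimes D$ into a space of
matrices. This preserves weights, and gives
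\[
\p X=AX+XB .
\]
In the graded case, $X$ has degree $i$ exactly when $X_a\in D_{i-r}$ for every
$r$ and every basis vector $a$ of $C_r$.

\subsection{Proof of the minimum distance bound}\label{sec:proof}

\begin{lemma}\label{lem:fill}
Let $X$ be a cycle of $\chain C\otimes\chain D$. If $\chain C$ has a cohomology
basis $p_1,\dots,p_k$ such that each $p_jX$ is a boundary of $\chain D$, then
$X$ is a boundary.
\end{lemma}

\begin{proof}
Write $p_jX=y_jB$, and pick row vectors $q_1,\dots,q_s$ such that the $q_iA$
form a basis of the row space of $A$. The $p_j$ and the $q_iA$ form a basis of
the kernel of $p\mapsto pA$, and the $q_i$ lift a basis of its image. The three
families together are thus a basis of all row vectors, and we may define a
matrix $Z$ by
\[
p_jZ=y_j,\qquad q_iZ=0,\qquad (q_iA)Z=q_iX .
\]
Using $p_jA=0$, $A^2=0$ and $XB=AX$, we find
\begin{align*}
p_j\,(AZ+ZB)&=0+y_jB=p_jX,\\
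q_i\,(AZ+ZB)&=q_iX+0=q_iX,\\
q_iA\,(AZ+ZB)&=0+q_iXB=q_iA\,X .
\end{align*}
So $AZ+ZB$ and $X$ agree on a basis, that is $X=\p Z$.
\end{proof}

\begin{theo}[Audoux--Couvreur]\label{thm:main}
Let $\qcode C$ be the CSS code of a pair $\code C_2\subseteq\code C_1^\perp$,
with $k=\dim\code C_1^\perp/\code C_2$, and write
\[
\code C_1^\perp=\code C_2\oplus\Span(g_1,\dots,g_k),\qquad
\code C_2^\perp=\code C_1\oplus\Span(g_1^*,\dots,g_k^*).
\]
Let $N,K$ be positive integers. Assume that for each $j$ there are sets
$\Omega_j\subseteq g_j^*+\code C_1$ and $\Omega_j'\subseteq g_j+\code C_2$, each
with at least $N$ elements and overlap at most $K$. Let $\qcode D$ be a CSS
code.
\begin{enumerate}
\item If $\qcode C$ is given by full rank matrices and $\qcode D$ by any
matrices, then
$d_{\qcode C\otimes\qcode D}\geq\lceil\frac NKd_{\qcode D}\rceil$.
\item If $\qcode C$ and $\qcode D$ are given by $2$--nilpotent maps, then
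$d_{\qcode C\boxtimes\qcode D}\geq\lceil\frac NKd_{\qcode D}\rceil$.
\end{enumerate}
\end{theo}

\begin{proof}
In either case, let $X$ be a degree zero cycle of $\chain C\otimes\chain D$ with
$K|X|<Nd_{\qcode D}$. Fix $j$. Each row of $X$ is used by at most $K$ elements
of $\Omega_j$, so
\begin{equation}\label{eq:count}
\sum_{p\in\Omega_j}|pX|\ \leq\ \sum_{p\in\Omega_j}\sum_{a\in p}|X_a|
\ \leq\ K|X|\ <\ Nd_{\qcode D}.
\end{equation}
Hence $|p_jX|<d_{\qcode D}$ for some $p_j\in\Omega_j$. The vector $p_jX$ lies in
$D_0$, and it is a cycle since $p_jXB=p_jAX=0$. Being lighter than
$d_{\qcode D}$, it is a boundary. By Proposition~\ref{prop:basis},
$p_1,\dots,p_k$ is a cohomology basis, so $X$ is a boundary by
Lemma~\ref{lem:fill}.

This proves $d_0(\chain C\otimes\chain D)\geq\frac NKd_{\qcode D}$. Applied to
$\chain C^*$, $\chain D^*$ and the sets $\Omega'_j$, it also gives
$d_0(\chain C^*\otimes\chain D^*)\geq\frac NKd_{\qcode D}$. Weights are
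integers, and we conclude by \eqref{eq:dist}.
\end{proof}

The statement in \cite{AC} also assumes $\langle g_i^*,g_j\rangle=\delta_{ij}$,
although it is pointed out there that different bases may serve for the two
families of sets. In the proof above, this pairing never appears.

\subsection{Some direct consequences}\label{sec:cons}

The sets $\Omega_j$ were only used to find a cohomology basis which avoids the
heavy rows of $X$. We now turn this into a definition. Complexes are graded and
of any length. We say that $\chain C$ \emph{has homology in degree $r$} if
$d_r(\chain C)<\infty$. Equivalently, some cocycle supported on $C_r$ is not a
coboundary, since both conditions amount to
$\dim C_r>\rk\p_{|C_r}+\rk\p_{|C_{r-1}}$.

\begin{defi}
Let $\lambda>0$ be a real number. Give each basis vector $a$ of $C_r$ a cost
$w(a)\geq0$, with total $W$, and let a row vector $p$ supported on $C_r$ cost
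$\sum_{a\in p}w(a)$. We say that $\chain C$ is \emph{$\lambda$--spread in degree
$r$} if, for every choice of costs, the cocycles supported on $C_r$ are spanned,
modulo coboundaries, by those of cost at most $W/\lambda$.
\end{defi}

Every complex is $1$--spread in every degree.

\begin{prop}\label{prop:spread}
Let $R$ be the set of degrees in which $\chain C$ has homology. If $\chain C$ is
$\lambda_r$--spread in degree $r$ for each $r\in R$, then for every graded
complex $\chain D$ and every $i$,
\[
d_i(\chain C\otimes\chain D)\ \geq\ \min_{r\in R}\ \lambda_r\,d_{i-r}(\chain D).
\]
\end{prop}

\begin{proof}
Let $X$ be a cycle of degree $i$ whose weight is below this minimum, and set
$w(a):=|X_a|$. The spaces of cocycles and of coboundaries are the direct sums of
their homogeneous parts. So there is a cohomology basis in which each element
$p$ is supported on some $C_r$ with $r\in R$, and costs at most $|X|/\lambda_r$.
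Then $pX$ is a cycle in $D_{i-r}$ with
$|pX|\leq|X|/\lambda_r<d_{i-r}(\chain D)$, hence a boundary.
Lemma~\ref{lem:fill} applies.
\end{proof}

This contains the more general form of the criterion given in \cite{AC}, in
which the full rank assumption may be placed on either factor.

\begin{cor}[{\cite[Lemma 2.7]{AC}}]
Assume that the degree zero cocycles of $\chain C$, modulo coboundaries, have a
basis in which every class contains a set of at least $N$ vectors with overlap
at most $K$. If $\chain C$ or $\chain D$ has no homology outside degree zero,
then $d_0(\chain C\otimes\chain D)\geq\lceil\frac NKd_0(\chain D)\rceil$.
\end{cor}

\begin{proof}
The costs of the vectors in one such set add up to at most $KW$, so one of them
is at most $KW/N$. Take $\lambda_0=N/K$, and $\lambda_r=1$ for $r\neq0$, in
Proposition~\ref{prop:spread}. The terms with $r\neq0$ are absent or infinite.
\end{proof}

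\section{Relation to known results}\label{sec:known}

\subsection{Tillich--Z\'emor and Zeng--Pryadko bounds}

The following is the lower bound of \cite[Theorem~1]{ZP19}, written with our
convention on degrees. When $\chain D$ also has two terms, it yields the lower
bound of \cite{TZ} for hypergraph products.

\begin{cor}
Let $\chain C$ be a complex $C_0\xrightarrow{P}C_1$, and let $\delta$ be the
minimum distance of the classical code $\Ker P$. For every graded complex
$\chain D$,
\[
d_i(\chain C\otimes\chain D)\ \geq\
\min\big(\delta\,d_i(\chain D),\ d_{i-1}(\chain D)\big),
\]
where the first term is omitted if $P$ is injective, and the second if $P$ is
onto.
\end{cor}

\begin{proof}
By Proposition~\ref{prop:spread}, it is enough to show that $\chain C$ is
$\delta$--spread in degree zero when $\Ker P\neq0$. Fewer than $\delta$
coordinates cost more than $W/\delta$, so no non zero word of $\Ker P$ vanishes
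on all the other ones. The unit row vectors at these other coordinates therefore
span all linear forms on $C_0$ modulo $(\Ker P)^\perp$, which is the row space
of $P$. They are cocycles because $C_{-1}=0$.
\end{proof}

The idea of discarding fewer than $\delta$ coordinates comes from
\cite{TZ,ZP19}. What we gain is that their bound and the overlap bound are now
instances of one argument, and differ only in the way a cheap cohomology basis
is found.

\subsection{Comparison with the earlier proofs}\label{sec:compare}

For the tensor product, the proof in \cite{AC} surrounds the double count with
three steps.
\begin{enumerate}
\item The K\"unneth formula \cite[Theorem~3.6.3]{We}, with explicit
representatives, writes a cycle as $\sum_jg_j\otimes h_j$ plus a boundary, where
the $h_j$ are cycles of $\chain D$.
\item The duality between homology and cohomology provides a class $g_j^*$ which
isolates a non trivial $h_j$.
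\item The boundary term is expanded, to check that \emph{every} representative
of $g_j^*$ extracts a cycle homologous to $h_j$.
\end{enumerate}
For the homological product, there is a fourth step \cite[Section~3.4.1]{AC}.
\begin{enumerate}
\setcounter{enumi}{3}
\item Both $2$--nilpotent maps are converted into reduced complexes of length
three. The product of these is split into three subcomplexes, and one of them is
identified with the homological product. This identification changes weights, so
the first proof has to be inspected again.
\end{enumerate}
The shortest alternative we can assemble from the literature is to insert the
double count into the proof of \cite[Lemma~2]{BH}. This removes the fourth step,
but keeps the first three, with \cite[Lemma~1]{BH} as the K\"unneth formula.

In Section~\ref{sec:proof}, all four are replaced by the definition of $Z$ and
its three-line verification. A single representative of each class is used, so
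representatives need not be compared. The homology of the product is never
computed, and nothing is asked of $\chain D$ except that its light cycles be
boundaries. The only outside facts are that a basis of the kernel of a linear
map, together with a lift of a basis of its image, is a basis, and that a linear
map can be prescribed on a basis.

The tools themselves are familiar. The basis in Lemma~\ref{lem:fill} is a Jordan
basis for $A$; such bases are used in \cite[Lemma~3]{BH} to construct random
complexes. The equations $AX=XB$ and $X=AZ+ZB$ say that $X$ is a chain map from
$\chain C^*$ to $\chain D$ and that $Z$ is a null-homotopy of it. This standard
dictionary has recently been applied to logical gates in \cite{SLK}.

\end{document}
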